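\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\LIS}{LIS}

\begin{document}

\title[A short proof of the Kauers--Wang recurrences]{A short proof of the Kauers--Wang recurrences for permutations with long increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof, free of character theory, of two recurrences of Kauers and Wang for the number of
  permutations with a long increasing subsequence. The first comes from evaluating one sum in two ways,
  and the second holds term by term in the solution of the first.
  The proof also supplies a term that is missing from the first recurrence on the boundary of its stated range.
\end{abstract}

\maketitle

\section{Introduction}

Write $\LIS(\sigma)$ for the maximal length of an increasing subsequence of a permutation~$\sigma$, and put
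\[
a_{n,k}:=\#\{\sigma\in S_n\mid \LIS(\sigma)=k\}.
\]
These numbers form the entry A047874 of the OEIS. For $1\leq k\leq n\leq 6$ they are
\begin{center}
  \begin{tabular}{cccccc}
    1 \\
    1 & 1 \\
    1 & 4 & 1 \\
    1 & 13 & 9 & 1 \\
    1 & 41 & 61 & 16 & 1 \\
    1 & 131 & 381 & 181 & 25 & 1
  \end{tabular}.
\end{center}
By a theorem of Gessel~\cite{Gessel}, each column satisfies its own linear recurrence with polynomial
coefficients. Kauers and Wang~\cite[Theorem~1]{KW} found two recurrences that apply to all columns at once,
provided that $k$ is large compared to~$n$. We prove their theorem in the following form, where
$C_k=\frac1{k+1}\binom{2k}{k}$ is the Catalan number and $[P]$ is $1$ if $P$ is true and $0$ otherwise.

\begin{theorem}\label{thm}
For all $n\geq1$ and $k\geq n/2$,
\begin{equation}\label{eq:rec}
a_{n+1,k}+n^2a_{n-1,k} = a_{n,k+1}+(2n-1)a_{n,k}+a_{n,k-1}+[n=2k]\,C_k^2
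\end{equation}
and
\begin{equation}\label{eq:rec2}
(n+1)^2(a_{n,k}+a_{n,k+1}) = (n-k+1)a_{n+1,k}+(n+k+1)a_{n+1,k+1}.
\end{equation}
\end{theorem}

In~\cite{KW}, the first recurrence is stated for $k\geq n/2$ without its last term, and proved for $k>n/2$.
The term cannot be dropped: for $n=2$ and $k=1$ we have $a_{3,1}+4a_{1,1}=5$, but
$a_{2,2}+3a_{2,1}+a_{2,0}=4$. The conclusions about D-finiteness drawn in~\cite{KW} are not affected.
Indeed, we construct an array that equals $a_{n,k}$ for $k\geq n/2$ and satisfies both recurrences,
with no extra term, for all $n\geq0$ and all $k\in\mathbb Z$.

The proof also gives the formula
\[
a_{n,k}=\sum_{j=k}^{n}(-1)^{j-k}\binom{2j-1}{j-k}\binom nj\frac{n!}{j!}\qquad(1\leq n\leq 2k+1).
\]
Summing over~$k$, we find for $n\geq1$ that
\[
\#\{\sigma\in S_{2n}\mid\LIS(\sigma)\geq n\}
=\sum_{j=n}^{2n}(-1)^{j-n}\binom{2j-2}{j-n}\binom{2n}j\frac{(2n)!}{j!}.
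\]
Thus the sequence A269021, whose D-finiteness was conjectured by Kauers and
Koutschan~\cite[Conjecture~17]{KK} and proved in~\cite{KW}, is a single hypergeometric sum.

Kauers and Wang obtain \eqref{eq:rec} from the Robinson--Schensted correspondence and the branching rules.
For \eqref{eq:rec2} they also need rim-hook operators of all lengths, the Murnaghan--Nakayama rule,
the regular character, and a norm identity derived from character orthogonality. We use only
the Robinson--Schensted correspondence and the branching rules. The saving comes from treating all rows of
a partition alike, instead of separating the first row from the others. This changes nothing for
$k\geq n/2$, but it makes the first recurrence valid for every~$k$. We can then solve it starting from $n=0$,
and the second recurrence reduces to the relation between two adjacent binomial coefficients.

\section{Extending $a_{n,k}$ from the region $k\geq n/2$}

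We identify a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ with its Young diagram, pad it with
infinitely many zeros, and write $f^\lambda$ for the number of standard Young tableaux of shape~$\lambda$.
For $n\geq0$ and $k\in\mathbb Z$, define
\begin{equation}\label{eq:def}
w_k(\lambda):=\sum_{i\geq1}[\lambda_i-i+1=k],
\qquad
\rho_{n,k}:=\sum_{\lambda\vdash n}(f^\lambda)^2\,w_k(\lambda),
\end{equation}
and put $\rho_{-1,k}:=0$. The numbers $\lambda_i-i+1$ decrease strictly, so
$(w_k(\lambda))_{k\in\mathbb Z}$ is a sequence of zeros and ones. It is the usual encoding of the boundary
of the diagram, with a one for each vertical step and a zero for each horizontal step.
The empty partition gives $\rho_{0,k}=[k\leq0]$. Some further values are
\[
\begin{array}{c|rrrrrrrr}
n\backslash k&-2&-1&0&1&2&3&4&5\\\hline
0&1&1&1\\
1&1&1&0&1\\
2&2&1&1&1&1\\
3&5&2&5&1&4&1\\
4&15&11&19&5&13&9&1\\
5&59&79&69&51&41&61&16&1
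\end{array}
\]

This array is known in another context. Up to a shift of~$k$, the quotient $\rho_{n,k}/n!$ is the one-point
function of the Plancherel measure, whose Poissonization Borodin, Okounkov and Olshanski~\cite{BOO}
expressed by Bessel functions. For $k\geq1$, Lemma~\ref{lem:sum} below is equivalent to
Schachinger's formula~\cite[Section~5]{Schachinger} for the expected number of boxes on a given diagonal,
which he derives from a content identity of Fujii, Kanno, Moriyama and Okada~\cite{FKMO}.
The cancellation in Lemma~\ref{lem:wave} is a weighted form of the one behind the relation $DU-UD=I$ in
Young's lattice~\cite{Stanley}, and it can also be read as a commutator calculation in the infinite wedge
space~\cite{Okounkov}. Related difference operators were applied to Plancherel averages by
Olshanski~\cite{Olshanski} and by Han and Xiong~\cite{HX}. We assume none of these results.
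What we add is the observation that $\rho_{n,k}$ accounts for both recurrences, together with the direct
argument that follows.

\section{Proof of Theorem~\ref{thm}}

Call two partitions \emph{neighbors}, written $\mu\sim\nu$, if one arises from the other by adding a box.
We use the following textbook facts \cite[Sections 2.8, 3.1 and~3.3]{Sagan}.
The Robinson--Schensted correspondence gives
\begin{equation}\label{eq:RS}
a_{n,k}=\sum_{\lambda\vdash n}(f^\lambda)^2\,[\lambda_1=k],
\end{equation}
and the branching rules state that
\begin{equation}\label{eq:branch}
\sum_{\substack{\mu\vdash n\\ \mu\sim\nu}}f^\mu=
\begin{cases}
f^\nu&\text{if }\nu\vdash n+1,\\
nf^\nu&\text{if }\nu\vdash n-1.
\end{cases}
\end{equation}
Recall also that $f^{(k,k)}=C_k$.

\begin{lemma}\label{lem:compare}
If $k\geq0$ and $0\leq n\leq 2k+2$, then $\rho_{n,k}=a_{n,k}+[n=2k+2]\,C_{k+1}^2$.
\end{lemma}

\begin{proof}
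By \eqref{eq:RS}, the terms with $i=1$ in \eqref{eq:def} contribute $a_{n,k}$. A nonzero term with $i\geq2$
requires $\lambda_i=k+i-1$, and hence $n\geq i(k+i-1)\geq 2k+2$. Equality holds throughout exactly when
$i=2$ and $\lambda=(k+1,k+1)$.
\end{proof}

\begin{lemma}\label{lem:wave}
For all $n\geq0$ and $k\in\mathbb Z$,
\begin{equation}\label{eq:wave}
\rho_{n+1,k}-(2n+1)\rho_{n,k}+n^2\rho_{n-1,k}=\rho_{n,k+1}-2\rho_{n,k}+\rho_{n,k-1}.
\end{equation}
\end{lemma}

\begin{proof}
We show that both sides are equal to
\[
S:=\sum_{\lambda,\mu\vdash n}\ \sum_{\nu:\ \lambda\sim\nu\sim\mu}
f^\lambda f^\mu\bigl(w_k(\nu)-w_k(\lambda)\bigr).
\]
First sum over~$\mu$, and then over whichever of $\lambda,\nu$ is not the argument of~$w_k$.
Using \eqref{eq:branch} each time, we get
\begin{align*}
S&=\sum_{\substack{\lambda\vdash n,\ \nu\vdash n+1\\ \lambda\sim\nu}}
     f^\lambda f^\nu\bigl(w_k(\nu)-w_k(\lambda)\bigr)
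 +n\sum_{\substack{\lambda\vdash n,\ \nu\vdash n-1\\ \lambda\sim\nu}}
     f^\lambda f^\nu\bigl(w_k(\nu)-w_k(\lambda)\bigr)\\
 &=\bigl(\rho_{n+1,k}-(n+1)\rho_{n,k}\bigr)+n\bigl(n\rho_{n-1,k}-\rho_{n,k}\bigr),
\end{align*}
which is the left side of~\eqref{eq:wave}.

Now sum over $\nu$ first. If $\lambda\neq\mu$ have a common neighbor, then they have exactly two, the
diagrams $\lambda\cup\mu$ and $\lambda\cap\mu$. The $i$th rows of these two have lengths $\lambda_i$ and
$\mu_i$ in some order, so \eqref{eq:def} gives
\[
w_k(\lambda\cup\mu)+w_k(\lambda\cap\mu)=w_k(\lambda)+w_k(\mu).
\]
The pair $(\lambda,\mu)$ therefore contributes $f^\lambda f^\mu\bigl(w_k(\mu)-w_k(\lambda)\bigr)$ to~$S$,
and this cancels against the contribution of $(\mu,\lambda)$.

Only the pairs with $\lambda=\mu$ remain. Adding or removing a box moves one of the numbers $\lambda_i-i+1$
to an adjacent unoccupied position, and every such move gives a partition. So the neighbors of $\lambda$
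correspond to the swaps of two adjacent unequal entries in the sequence $(w_j(\lambda))_{j\in\mathbb Z}$.
The $k$th entry changes only when it is swapped with entry $k+1$ or $k-1$, whence
\[
\sum_{\nu\sim\lambda}\bigl(w_k(\nu)-w_k(\lambda)\bigr)
=\bigl(w_{k+1}(\lambda)-w_k(\lambda)\bigr)+\bigl(w_{k-1}(\lambda)-w_k(\lambda)\bigr).
\]
(If one of these swaps is not available, the corresponding difference is zero.)
Multiplying by $(f^\lambda)^2$ and summing over $\lambda\vdash n$ gives the right side of~\eqref{eq:wave}.
\end{proof}

To solve \eqref{eq:wave}, put
\[
t_{n,j}:=\frac{n!^2}{j!^2\,(n-j)!},\qquad g_{j,k}:=(-1)^{j-k}\binom{2j-1}{j-k},
\]
with $t_{n,j}:=0$ unless $0\leq j\leq n$. As usual, $\binom xm$ means $x(x-1)\cdots(x-m+1)/m!$ for $m\geq0$
and $0$ for $m<0$. The $t_{n,j}$ are the coefficients of the scaled Laguerre polynomial $n!\,L_n(-x)$.
Directly from their definition,
\begin{equation}\label{eq:t}
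(n+1)^2\,t_{n,j}=(n+1-j)\,t_{n+1,j}.
\end{equation}

\begin{lemma}\label{lem:sum}
For all $n\geq0$ and $k\in\mathbb Z$, we have $\rho_{n,k}=\sum_{j\geq0}t_{n,j}\,g_{j,k}$.
\end{lemma}

\begin{proof}
For $n=0$, both sides equal $[k\leq0]$. Since \eqref{eq:wave} determines all further rows from this one,
it suffices to check that the sum satisfies~\eqref{eq:wave}. Applying \eqref{eq:t} twice, we get
\[
t_{n+1,j}-(2n+1)t_{n,j}+n^2t_{n-1,j}
=t_{n+1,j}-(n+1+j)t_{n,j}
=\frac{j^2}{(n+1)^2}\,t_{n+1,j}=t_{n,j-1}.
\]
Applying Pascal's rule twice, we get
\[
g_{j,k+1}-2g_{j,k}+g_{j,k-1}=g_{j+1,k}.
\]
So substituting the sum turns both sides of \eqref{eq:wave} into $\sum_{j\geq0}t_{n,j}\,g_{j+1,k}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rec}]
Rearranged, \eqref{eq:wave} reads
\[
\rho_{n+1,k}+n^2\rho_{n-1,k}=\rho_{n,k+1}+(2n-1)\rho_{n,k}+\rho_{n,k-1}.
\]
For $1\leq n\leq 2k$, Lemma~\ref{lem:compare} lets us replace $\rho$ by $a$ in the first four terms, and
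shows that the last one is $a_{n,k-1}+[n=2k]\,C_k^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rec2}]
The identity $m\binom xm=(x-m+1)\binom x{m-1}$ holds for all integers~$m$. For $x=2j-1$ and $m=j-k$
it says that $(j-k)g_{j,k}+(j+k)g_{j,k+1}=0$, or equivalently
\[
(n+1-j)(g_{j,k}+g_{j,k+1})=(n-k+1)g_{j,k}+(n+k+1)g_{j,k+1}.
\]
Multiply by $t_{n+1,j}$ and sum over $j\geq0$. By \eqref{eq:t} and Lemma~\ref{lem:sum}, the result is
\[
(n+1)^2(\rho_{n,k}+\rho_{n,k+1})=(n-k+1)\rho_{n+1,k}+(n+k+1)\rho_{n+1,k+1}
\]
for all $n\geq0$ and $k\in\mathbb Z$. For $n\leq2k$, Lemma~\ref{lem:compare} lets us replace $\rho$ by $a$
in all four terms.
\end{proof}

\end{document}
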